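\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ro}{\mathring{R}}

\begin{document}

\title[Lorentzian solitons with harmonic Weyl tensor]{Complete Lorentzian Gradient Ricci Solitons with Harmonic Weyl Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 53C25, 53C50, 53C24.}
\keywords{Gradient Ricci solitons, harmonic Weyl tensor, Codazzi tensors, Walker metrics}

\begin{abstract}
We prove that a geodesically complete Lorentzian gradient Ricci soliton with harmonic Weyl tensor is, locally on a dense open set, a warped product with Einstein fiber, a rigid soliton, or a steady soliton which is Ricci flat or has a parallel null line field. Complete shrinking and expanding solitons with harmonic curvature are rigid. This fails without completeness.
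\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq 4$, with Ricci tensor $\rho$, Ricci operator $\Ric$ and scalar curvature $\tau$. A smooth function $f$ makes $(M,g,f)$ a \emph{gradient Ricci soliton} if
\begin{equation}\label{soliton}
\Hes_f+\rho=\lambda g
\end{equation}
for a constant $\lambda$. The soliton is \emph{steady} when $\lambda=0$, and \emph{shrinking} or \emph{expanding} when $\lambda$ is positive or negative. Following \cite{PW}, we call it \emph{rigid} if its universal cover is the product of an Einstein manifold and a pseudo-Euclidean space $\mathbb{R}^r$, with $f=\frac{\lambda}{2}\langle x,x\rangle$, $x\in\mathbb{R}^r$, up to a constant.

A field $S$ of self-adjoint endomorphisms is a \emph{Codazzi tensor} if $(\nabla_XS)Y=(\nabla_YS)X$. The Weyl tensor is \emph{harmonic} (divergence free) exactly when $\Ric-\frac{\tau}{2(n-1)}\Id$ is Codazzi. The curvature is \emph{harmonic} exactly when, in addition, $\tau$ is constant.

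Complete Riemannian gradient Ricci solitons with harmonic Weyl tensor are classified. Shrinking ones are rigid, by work of Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and of Munteanu and Sesum \cite{MS}. After the locally conformally flat steady case had been settled \cite{CC}, the remaining cases were treated by Kim in dimension four \cite{K1}, and by Li \cite{Li} and Kim \cite{K2} in all dimensions. These proofs rely on the diagonalizability of $\Ric$, together with real analyticity or integral estimates. None of these tools is available for Lorentzian metrics.

The Lorentzian results known to us require stronger hypotheses. Brozos-V\'azquez, Garc\'ia-R\'io and Gavino-Fern\'andez \cite{BGG} showed that locally conformally flat solitons are Robertson-Walker metrics or plane waves, according to the causal character of $\nabla f$. Symmetric and locally homogeneous solitons were studied in \cite{BBGG,BGGG}.

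Here we determine the structure of complete Lorentzian solitons assuming only that the Weyl tensor is harmonic. For a self-adjoint $S$ and an orthonormal frame $\{E_a\}$ with signs $\varepsilon_a$, put $\Ro(S)Y=\sum_a\varepsilon_aR(Y,E_a)SE_a$, where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Thus $\Ro(\Id)=\Ric$.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a geodesically complete Lorentzian gradient Ricci soliton with harmonic Weyl tensor.
\begin{enumerate}
\item[(i)] Around any point where $d\tau\neq0$ and $\nabla f$ is not null, $g$ is a warped product $\pm dt^2+\psi(t)^2g_F$ with $g_F$ Einstein, and $f=f(t)$. These points are dense in $\{d\tau\neq0\}$.

\item[(ii)] If $\lambda\neq0$, then on any open set where $\tau$ is constant the soliton is locally the product of an Einstein manifold and a flat factor carrying the potential $\frac\lambda2\langle x,x\rangle$. If $\tau$ is constant on $M$, the soliton is rigid.

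\item[(iii)] If $\lambda=0$, then $\tau=0$ and $\Ric^3=0$ on any open set where $\tau$ is constant. Around each point of a dense open subset of this set, either $g$ is Ricci flat and $\nabla f$ is parallel, or $g$ has a parallel null line field and one of the following holds:
\begin{enumerate}
\item[(a)] There is a function $u$ with null parallel gradient such that $f=f(u)$ and $\rho=-f''(u)\,du^2$.
\item[(b)] $g=dt^2+g_0\big((\Id+tS)\,\cdot\,,(\Id+tS)\,\cdot\,\big)$ and $f=at$. Here $a\neq0$ is a constant, and $S$ is a nilpotent Codazzi tensor of a Lorentzian metric $g_0$ with
\[
\Ric_0=-aS-S^2,\qquad \Ro_0(S)=\Ro_0(S^2)=0 .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The main difference from the Riemannian setting lies in (ii) and (iii), where one must control a nilpotent part of $\Ric$. In (ii) this part need not vanish locally, so completeness is essential. In (iii) it survives completeness, and there are complete solitons with $\Ric^2\neq0$, which are not $pp$-waves. Section~\ref{se:5} gives examples of both phenomena.
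\end{remark}

\begin{remark}\rm
The open sets described in Theorem~\ref{main} have dense union. Since Lorentzian solitons need not be analytic, we make no claim that the same model occurs at all points, except in the last assertion of (ii).
\end{remark}

Section~\ref{se:2} collects the basic formulae and describes the level hypersurfaces of $f$. Solitons with non constant scalar curvature are treated in Section~\ref{se:3}, and those with constant scalar curvature in Section~\ref{se:4}. Section~\ref{se:5} contains the converse statements and the examples.

\section{Basic formulae and level hypersurfaces}\label{se:2}

From now on $(M,g,f)$ is a Lorentzian gradient Ricci soliton with harmonic Weyl tensor. We write $g=\langle\cdot,\cdot\rangle$, $\xi=\nabla f$ and $A=\nabla\xi=\lambda\Id-\Ric$, and we identify scalars with multiples of $\Id$. Every gradient Ricci soliton satisfies
\begin{equation}\label{standard}
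d\tau=2\rho(\xi,\cdot),\qquad \tau=c+2\lambda f-\langle\xi,\xi\rangle
\end{equation}
for a constant $c$ (see \cite{PW,BGG}). The following observation is taken from \cite{FG,BGG}.

\begin{lemma}\label{le:eigen}
On $\{\xi\neq0\}$ there is a function $\kappa$ such that $d\tau=2(n-1)\kappa\,df$ and
\begin{equation}\label{Rxi}
R(X,Y)\xi=\kappa\big(\langle Y,\xi\rangle X-\langle X,\xi\rangle Y\big).
\end{equation}
In particular $\Ric\xi=(n-1)\kappa\,\xi$.
\end{lemma}

\begin{proof}
Harmonicity of the Weyl tensor gives
\[
R(X,Y)\xi=(\nabla_XA)Y-(\nabla_YA)X=\tfrac{1}{2(n-1)}\big(Y(\tau)X-X(\tau)Y\big).
\]
Taking the inner product with $\xi$ yields $d\tau\wedge df=0$, and the claims follow.
\end{proof}

\begin{lemma}\label{le:null}
The points where $\langle\xi,\xi\rangle\neq0$ are dense in $\{d\tau\neq0\}$.
\end{lemma}

\begin{proof}
Suppose that $\langle\xi,\xi\rangle=0$ on an open set where $d\tau\neq0$. There $\xi\neq0$, $A\xi=0$ and $\xi(\tau)=0$. Also $R(X,\xi)\xi=-A^2X-(\nabla_\xi A)X$. Since $\tr A=n\lambda-\tau$ and $\rho(\xi,\xi)=0$, the trace of this identity is $\tr A^2=0$. Now $A$ induces a self-adjoint operator on the Euclidean space $\xi^\perp/\mathbb{R}\xi$, and its other two eigenvalues are zero. Hence this operator vanishes and $\tr A=0$. So $\tau$ is constant, a contradiction.
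\end{proof}

\subsection{The radial equations}
Let $p$ be a point where $\langle\xi,\xi\rangle\neq0$. The substitution $(g,\lambda)\mapsto(-g,-\lambda)$ preserves \eqref{soliton}, the connection and the harmonicity of the Weyl tensor. In arguments which do not depend on the signature we may therefore assume that $\langle\xi,\xi\rangle>0$.

By Lemma~\ref{le:eigen}, $d\langle\xi,\xi\rangle$ is a multiple of $df$, so the level hypersurfaces of $f$ near $p$ are parallel. Thus $g=dt^2+g_t$ and $f=f(t)$, with $p\in\Sigma=\{t=0\}$. Let $L=\nabla\partial_t$ be the shape operator of the level hypersurfaces, so that $A=f''\oplus f'L$. By \eqref{Rxi}, $R(X,\partial_t)\partial_t=\kappa X$ for $X\perp\partial_t$. The Riccati equation, \eqref{soliton} and \eqref{standard} give
\begin{equation}\label{ode}
\begin{gathered}
L'=-L^2-\kappa,\qquad (n-1)\kappa=\lambda-f'',\\
f''+f'\tr L=n\lambda-c-2\lambda f+(f')^2 .
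\end{gathered}
\end{equation}
In a parallel frame along a normal geodesic, this is a regular analytic system of ordinary differential equations for $(f,L)$.

\begin{lemma}\label{le:prop}
Assume that $M$ is geodesically complete. Let $\gamma$ be the normal geodesic through $p$, and let $(f,L)$ be the maximal solution of \eqref{ode} with the initial values given at $p$. Then $\xi=f'\gamma'$ and $A=f''\oplus f'L$ at $\gamma(t)$ for all $t$ in the domain of this solution.
\end{lemma}

\begin{proof}
This is clear until $f'$ vanishes, say at $t_1$. We have $f''(t_1)\neq0$, for otherwise the constant $f(t_1)$ would solve the last equation in \eqref{ode} with the same initial data as $f$.

The normal geodesics through points of $\Sigma$ close to $p$ give solutions of \eqref{ode} defined beyond $t_1$. By analyticity they all have the same function $f(t)$. As $L$ is finite, their points at time $t_1$ form a hypersurface $\Sigma_1$ orthogonal to them, on which $\xi=0$. Near $\gamma(t_1)$ we can then write $f=f(t_1)+\frac12f''(t_1)r^2$, where $r$ is a smooth defining function of $\Sigma_1$. On each hypersurface $r=\operatorname{const}$ the function $\langle\xi,\xi\rangle$ is constant, and hence so is $\langle\nabla r,\nabla r\rangle$. These hypersurfaces are thus parallel to $\Sigma_1$. It follows that $\gamma$ remains normal to the level hypersurfaces after $t_1$, that their shape operator is continuous across $\Sigma_1$, and that \eqref{ode} still holds. The zeros of $f'$ are isolated, so the argument can be repeated.
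\end{proof}

\subsection{The Ricci operator of the level hypersurfaces}
Put $S=L(0)$. By \eqref{Rxi}, $R(X,Y)\partial_t=0$ for $X,Y$ tangent to $\Sigma$, so $S$ is a Codazzi tensor of $g_0$. Let $\alpha$ and $\beta$ solve $y''+\kappa y=0$ with $\alpha(0)=\beta'(0)=1$ and $\alpha'(0)=\beta(0)=0$. Then
\[
g_t=g_0(B\,\cdot\,,B\,\cdot\,),\qquad L=B'B^{-1},\qquad\text{where } B=\alpha+\beta S .
\]
Since $B$ is Codazzi, the connection $B^{-1}\circ\nabla^0\circ B$ is torsion free, so it is the Levi-Civita connection of $g_t$ (cf.\ \cite{Hicks}). Its curvature is $B^{-1}R_0(X,Y)B$, and therefore
\begin{equation}\label{Rict1}
\Ric_t=B^{-1}\Ro_0(B^{-1}).
\end{equation}
By the Gauss equation, the tangential part of $\Ric$ is $\Ric_t-L'-(\tr L)L$. Setting $h=\tr L-f'$, we obtain from \eqref{soliton} and \eqref{ode}
\begin{equation}\label{Rict2}
\Ric_t=\lambda-\kappa-L^2+hL,\qquad h'=-\tr L^2-\lambda .
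\end{equation}

\section{Solitons with non constant scalar curvature}\label{se:3}

In this section we prove Theorem~\ref{main}-(i) by comparing \eqref{Rict1} with \eqref{Rict2} along a single normal geodesic. We work near a point where $d\tau\neq0$ and $\langle\xi,\xi\rangle\neq0$, so that $\kappa\neq0$ and $f'\neq0$. The argument does not use a normal form of $S$. In Riemannian signature the corresponding statement is contained in \cite{K1,Li,K2}.

\begin{lemma}\label{le:kappa}
The function $\kappa(t)$ is not constant on any interval.
\end{lemma}

\begin{proof}
Suppose it is. Then $f''$ is constant, and \eqref{ode} shows that $\tr L$ is a rational function of $t$. On the other hand, $\tr L=(\det B)'/\det B$ is meromorphic with period $2\pi/\sqrt{\kappa}\in\mathbb{C}$. So $\tr L$ is constant. Differentiating the last equation in \eqref{ode} gives $2(n-1)\kappa f'+f''\tr L=0$. Hence $f'$ is constant, so $f''=0$ and $\kappa f'=0$, a contradiction.
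\end{proof}

\begin{lemma}\label{le:deg3}
At each point of $\Sigma$, the minimal polynomial $\chi$ of $S$ has degree $d\leq2$.
\end{lemma}

\begin{proof}
For small $t>0$ set $z=-\alpha/\beta$, $w=z'=\beta^{-2}$ and $G=(S-z)^{-1}$. We use $z$ as the variable. Then $B^{-1}=G/\beta$ and $L=\beta'/\beta-wG$, so \eqref{Rict1} and \eqref{Rict2} give
\[
wG\Ro_0(G)=c_0+c_1G-w^2G^2
\]
for scalar functions $c_0$, $c_1$. Multiplying by $(S-z)/w$ we get
\begin{equation}\label{span}
\Ro_0(G)+wG\in\operatorname{span}\{\Id,S\}.
\end{equation}

Assume that $d\geq3$. Choose a linear form $\phi$ on endomorphisms with $\phi(S^j)=0$ for $j<d-1$ and $\phi(S^{d-1})=1$. The operator $\chi(z)G$ is a polynomial in $z$, and $\phi(G)=-1/\chi(z)$. By \eqref{span}, $w=\phi\big(\Ro_0(\chi(z)G)\big)$ is a polynomial in $z$.

Next choose $\phi_2$ with $\phi_2(\Id)=\phi_2(S)=0$ and $\phi_2(S^2)=1$. As $|z|\to\infty$ we have $\phi_2(G)\sim-z^{-3}$ and $\phi_2(\Ro_0(G))=O(z^{-1})$. So \eqref{span} shows that $w$ has degree at most two. Writing a dot for $d/dz$, we have $\beta'/\beta=-\dot w/2$, and hence
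\[
\kappa=-\beta''/\beta=\tfrac12w\ddot w-\tfrac14\dot w^2 .
\]
This is constant, contradicting Lemma~\ref{le:kappa}.
\end{proof}

\begin{lemma}\label{le:deg2}
If $d=2$ at some point of $\Sigma$, then $M$ is not geodesically complete.
\end{lemma}

\begin{proof}
At such a point, $\operatorname{span}\{\Id,S\}$ is a two-dimensional commutative algebra. If $S^2=c_1S-c_0$, it has the involution determined by $\bar S=c_1-S$. Define the scalar functions
\[
\delta=B\bar B,\qquad \sigma=L+\bar L=\delta'/\delta,\qquad q=L\bar L .
\]
Then $L^2=\sigma L-q$. The identity $B'\bar B-B\bar B'=S-\bar S$ shows that $L-S/\delta$ is a scalar. The Riccati equation gives
\begin{equation}\label{sq}
\sigma'=-2\kappa-\sigma^2+2q,\qquad q'=-\sigma(\kappa+q).
\end{equation}

By \eqref{Rict2}, $\Ric_t=(\lambda-\kappa+q)+(h-\sigma)L$ belongs to the algebra. By \eqref{Rict1}, $Y=\delta B\Ric_t=\Ro_0(\bar B)$ solves $Y''+\kappa Y=0$, as does $\bar B$. So their Wronskian
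\[
Y'\bar B-Y\bar B'=\delta^2(\Ric_t'+2L\Ric_t)
\]
is constant. Modulo scalars, $\Ric_t'+2L\Ric_t$ equals $\theta L$, where
\[
\theta=h'+\sigma h+2\lambda=\lambda-\sigma f'+(n-1)q .
\]
The last equality uses \eqref{Rict2} and $\tr L^2=\sigma\tr L-(n-1)q$. The $S$-component of the Wronskian is thus $\delta\theta$. From \eqref{ode} and \eqref{sq} we conclude that
\[
0=\theta'+\sigma\theta=2f'(\kappa-q).
\]

Hence $\kappa=q$, and \eqref{sq} becomes $\sigma'=-\sigma^2$, $\kappa'=-2\sigma\kappa$. That is, $\delta=1+\sigma(0)t$ and $\kappa=\kappa(0)/\delta^2$. By Lemma~\ref{le:kappa}, $\sigma(0)\neq0$, so $\delta$ has a zero $t_0$. The functions $\kappa$, $f$ and $B$ extend analytically to the interval between $0$ and $t_0$, and $B$ is invertible there because $B\bar B=\delta$. So the solution of \eqref{ode} exists on this interval. If $M$ were complete, Lemma~\ref{le:prop} would show that $\rho(\gamma',\gamma')=(n-1)\kappa$ is unbounded as $t\to t_0$, which is impossible.
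\end{proof}

If $M$ is complete, $S$ is therefore a scalar at each point of $\Sigma$. By \eqref{ode}, $\tr L$ depends only on $t$. Hence $g_t=\psi(t)^2g_0$, and $g_0$ is Einstein by \eqref{Rict2}. Together with Lemma~\ref{le:null}, this proves Theorem~\ref{main}-(i).

\begin{remark}\label{re:closure}\rm
By continuity, at every point in the closure of $\{d\tau\neq0\}$ the operator $A$ differs from a scalar by an operator of rank at most one. If moreover $\langle\xi,\xi\rangle\neq0$ at such a point, then $A$ is diagonalizable there.
\end{remark}

\section{Solitons with constant scalar curvature}\label{se:4}

Let $O$ be the interior of $\{d\tau=0\}$. On $O$ the tensor $A$ is Codazzi, the curvature is harmonic, $R(X,Y)\xi=0$ and $A\xi=\lambda\xi$. The Ricci identity for a Codazzi tensor (see \cite{DS}) reads
\begin{equation}\label{cyc}
R(X,Y)AZ+R(Y,Z)AX+R(Z,X)AY=0 .
\end{equation}

\begin{lemma}\label{le:const}
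On $O$, all complex eigenvalues of $A$ belong to $\{0,\lambda\}$, and
\begin{gather}
(\nabla_\xi R)(X,Y)=-R(AX,Y)-R(X,AY),\label{xiR}\\
\Ro(A^j)=0\ \ (j\geq1),\qquad \Delta A=\lambda A-A^2,\qquad \langle\nabla A,\nabla A\rangle=0 .\label{simons}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $A\xi=\lambda\xi$ gives $\nabla_\xi A=\lambda A-A^2$, as in \cite{PW}. So $\xi(\tr A^j)=j(\lambda\tr A^j-\tr A^{j+1})$. Since $\tr A$ is locally constant, induction gives $\tr A^{j+1}=\lambda\tr A^j$ for all $j\geq1$. This proves the claim about the eigenvalues.

Differentiating $R(X,Y)\xi=0$ gives $(\nabla_ZR)(X,Y)\xi=-R(X,Y)AZ$. With the second Bianchi identity this yields \eqref{xiR}. Contracting in $Z$ and $X$ yields $\Ro(A)=0$, since the curvature is harmonic. If $\Ro(A^j)=0$, then \eqref{xiR} gives $0=\nabla_\xi\big(\Ro(A^j)\big)=-(j+1)\Ro(A^{j+1})$.

Finally, a Codazzi tensor with constant trace satisfies $\Delta A=A\Ric-\Ro(A)$. Since $\tr A^2$ is locally constant, $\langle\nabla A,\nabla A\rangle=-\tr(\lambda A^2-A^3)=0$.
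\end{proof}

The generalized eigenspaces $E_0$ and $E_\lambda$ of $A$ are smooth, non degenerate and, if $\lambda\neq0$, orthogonal. Let $N$ be the nilpotent part of $A$. It vanishes on a positive definite generalized eigenspace. By the normal forms of self-adjoint operators in Lorentzian signature \cite[Ch.~9]{ON}, on an open set where $N\neq0$ has constant rank we have locally
\begin{equation}\label{types}
\text{(I)}\ \ N=\varepsilon\,k\otimes k\qquad\text{or}\qquad\text{(II)}\ \ N=k\otimes e+e\otimes k .
\end{equation}
Here $\varepsilon=\pm1$, $k$ is null, and $e$ is a unit spacelike vector orthogonal to $k$. In type (II), $N^2=k\otimes k$. We choose a null field $\ell$ in the same generalized eigenspace with $\langle k,\ell\rangle=1$, and with $\ell\perp e$ in type (II). The symbol $\equiv$ denotes equality modulo $k$.

\subsection{The nilpotent part of the Hessian}
The next lemma is local.

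\begin{lemma}\label{le:key}
Assume that $N$ has one of the forms \eqref{types} with $k\in E_0$, and put $\zeta=\nabla_\ell k$. Then $\lambda=0$, and for all $X\perp k$
\begin{equation}\label{zeta}
\nabla_Xk\equiv0,\qquad \nabla_X\zeta\equiv\langle\zeta,X\rangle\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Put $U=E_0$ and $V=U^\perp$. Then $V$ is positive definite, $A=\lambda$ on $V$, and $V=0$ if $\lambda=0$. Complete $k,\ell$ by an orthonormal frame $\{e_i\}$ of $\{k,\ell\}^\perp$. The tensor $k\otimes k$ is a polynomial in $A$ without constant term, so \eqref{simons} gives
\begin{equation}\label{Rkk}
R(X,k)k=0\quad\text{for all }X .
\end{equation}

\emph{Step 1: $\nabla_Xk\equiv0$ for $X\perp k$.} The tensor $T(X,Y,Z)=\langle(\nabla_XA)Y,Z\rangle$ is totally symmetric. It agrees with $\langle(\nabla_XN)Y,Z\rangle$ when $Y,Z\in U$. For sections $Z$ of $V$ and arbitrary $X,Y$ we have
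\begin{equation}\label{T}
T(X,k,Y)=-\langle\nabla_Xk,AY\rangle,\qquad T(X,Z,Y)=\langle\nabla_XZ,(\lambda-A)Y\rangle .
\end{equation}
Since $A$ maps $U\cap k^\perp$ into $\mathbb{R}k$, it follows that $T(k,k,\cdot)=0$ and that $T(k,X,Y)=0$ for $X,Y\perp k$. So the last identity in \eqref{simons} becomes
\[
\sum_{i,j,l}T(e_i,e_j,e_l)^2+6\sum_iT(e_i,k,\ell)^2=0 .
\]
Thus $T$ vanishes when all three arguments lie in $k^\perp$, and $T(k,\ell,X)=0$ for $X\perp k$. By \eqref{T}, $\nabla_Xk\in U\cap k^\perp$ for every $X$, and
\begin{equation}\label{split}
\langle\nabla_XZ,Y\rangle=0\qquad\text{for } X\perp k,\ Z\in V,\ Y\in U\cap k^\perp .
\end{equation}

In type (II), for $X\perp k$ and $Y\in U\cap k^\perp$ we have
\[
0=T(X,e,Y)=\langle\nabla_Xk,Y\rangle+\langle\nabla_Xk,e\rangle\langle e,Y\rangle ,
\]
so $\nabla_Xk\equiv0$. In type (I), $T(X,Y,\ell)=\varepsilon\langle\nabla_Xk,Y\rangle$ for $Y\in U\cap k^\perp$. Taking $X=k$ gives $\nabla_kk\equiv0$. Since $(\Delta A)k=0$ by \eqref{simons} and $A\ell=\varepsilon k$,
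\[
0=\langle\Delta(Ak),\ell\rangle=2\varepsilon\langle\nabla k,\nabla k\rangle+\varepsilon\langle\Delta k,k\rangle=\varepsilon\sum_i\langle\nabla_{e_i}k,\nabla_{e_i}k\rangle .
\]
Again $\nabla_Xk\equiv0$ for $X\perp k$.

\emph{Step 2: a symmetric tensor.} By Step 1, $k^\perp$ is integrable with totally geodesic leaves, and the class of $\zeta$ modulo $k$ does not depend on $\ell$. For $X,Y\perp k$ set
\[
m(X,Y)=\langle R(X,\ell)k,Y\rangle=\langle R(k,Y)X,\ell\rangle .
\]
If $\nabla_Xk=a(X)k$, then $\langle[X,\ell],k\rangle=\langle\zeta,X\rangle-a(X)$. Expanding $R(X,\ell)k$ gives
\begin{equation}\label{m}
m(X,Y)=\langle\nabla_X\zeta,Y\rangle-\langle\zeta,X\rangle\langle\zeta,Y\rangle .
\end{equation}
We claim that $m$ is symmetric. By the first Bianchi identity, $m(X,Y)-m(Y,X)=\langle R(X,Y)k,\ell\rangle$.

If $Y\in V$, then $m(X,Y)=0$ by \eqref{split} and \eqref{m}, because $\zeta\in U$. If $X\in V$ and $Y\in U\cap k^\perp$, then \eqref{cyc} for $(k,Y,X)$ and \eqref{Rkk} give $R(k,Y)X=0$, so again $m(X,Y)=0$. It remains to consider $U\cap k^\perp$. For $X,Y\in\ker A$, apply \eqref{cyc} to $(X,Y,\ell)$ in type (I) and to $(X,Y,e)$ in type (II). This gives $R(X,Y)k=0$. In type (II), for $X\in\ker A$ the triples $(\ell,e,X)$ and $(k,X,\ell)$ give
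\[
R(e,X)e+R(X,\ell)k=0,\qquad R(k,X)e=0 ,
\]
so $m(X,e)=m(e,X)=0$. The claim follows.

\emph{Step 3: a Bochner argument.} Let $Q$ be the local quotient of a leaf of $k^\perp$ by the integral curves of $k$. By Step 1, $g$ and $\nabla$ induce a Riemannian metric on $Q$ and its Levi-Civita connection. By \eqref{Rkk}, $m(k,\cdot)=0$, so $\zeta$ and $m=\nabla\zeta-\zeta\otimes\zeta$ descend to $Q$. By \eqref{split}, $U$ induces a parallel distribution on $Q$, which contains $\zeta$. Let $P$ be the orthogonal projection onto it.

Computing $\rho(X,Y)$ and $\rho(\ell,k)$ in the frame $\{k,\ell,e_i\}$, and using \eqref{Rkk}, we obtain
\[
\Ric_Q=\lambda P-2m,\qquad \Div\zeta-|\zeta|^2=\tr m=\lambda .
\]
(The first of these is the equation familiar from near-horizon geometry \cite{KL}.) So $Q$ has constant scalar curvature, and the contracted Bianchi identity gives $\Div m=0$. On the other hand, since $\nabla\zeta$ is symmetric,
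\begin{align*}
\Div m&=\nabla\Div\zeta+\Ric_Q\zeta-(\Div\zeta)\zeta-\nabla_\zeta\zeta\\
&=\nabla_\zeta\zeta+\lambda\zeta-2m\zeta-(\lambda+|\zeta|^2)\zeta=-m\zeta .
\end{align*}
Therefore $m\zeta=0$, and $0=\Div(m\zeta)=|m|^2+m(\zeta,\zeta)=|m|^2$. Thus $m=0$, which gives \eqref{zeta} and $\lambda=\tr m=0$.
\end{proof}

For the rest of this section $M$ is geodesically complete.

\subsection{Shrinking and expanding solitons}
Let $\lambda\neq0$. By Lemma~\ref{le:key}, $N$ vanishes on $E_0$. On a component of $O$ where $E_\lambda=0$, the metric is Einstein and $\xi=0$. On any other component $\xi\neq0$ on a dense set. Since $\langle\xi,\xi\rangle-2\lambda f$ is constant, the points $p$ where $\langle\xi,\xi\rangle\neq0$ are dense as well.

At such a point write $f'(0)=-\lambda t_0$. The eigenvalues of $S$ are then $0$ or $-1/t_0$, and the solution of \eqref{ode} is
\[
\kappa=0,\qquad f'=\lambda(t-t_0),\qquad L=S(\Id+tS)^{-1},
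\]
for all $t$ between $0$ and $t_0$. By Lemma~\ref{le:prop}, the restriction of $A$ to $E_\lambda$ is given in a parallel frame along $\gamma$ by
\[
A=\lambda\Big(\Id+\frac{t_0}{t_0-t}\,Z\Big)^{-1},\qquad Z=\lambda\big(A_p|_{E_\lambda}\big)^{-1}-\Id .
\]
Here $Z$ is nilpotent. As $A$ is bounded for $t\to t_0$, we must have $Z=0$. Hence $N=0$ on $O$.

Now $\langle(\nabla_XA)Y,Y'\rangle=0$ whenever $Y$ and $Y'$ lie in the same eigenspace. This tensor is totally symmetric and there are at most two eigenspaces, so $\nabla A=0$. Thus $O$ is locally the product of an Einstein manifold tangent to $E_0$ and a manifold tangent to $E_\lambda$, on which $\Hes_f=\lambda g$.

The second factor is flat. Indeed, $\tau$ is constant along the normal geodesics close to $\gamma$, and these fill an open set for $t$ between $0$ and $t_0$. So $\gamma(t)\in O$ for these values of $t$. By \eqref{xiR}, $\nabla_\xi R=-2\lambda R$ on $E_\lambda$. The components of $R|_{E_\lambda}$ in a parallel frame are then multiples of $(t-t_0)^{-2}$. Being bounded, they vanish.

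If $O=M$, then $A$ is parallel on $M$, and Wu's decomposition theorem \cite{Wu} splits the universal cover globally. The flat factor is complete and simply connected, hence pseudo-Euclidean. This proves Theorem~\ref{main}-(ii).

\subsection{Steady solitons}
Let $\lambda=0$. On $O$ the operator $A=N$ is nilpotent, so $\tau=0$ and $\Ric^3=0$. Moreover $\langle\xi,\xi\rangle$ is locally constant. Where $A\neq0$ we have $\xi\in\ker A\subset k^\perp$, and $\mathbb{R}k$ is the only null line in $\ker A$.

Let $O_2\subset O$ be the set where $A^2\neq0$, and let $O_1\subset O$ be the interior of the set where $A\neq0=A^2$. The union of $O_1$, $O_2$ and the interior of $\{A=0\}$ is dense in $O$.

\begin{lemma}\label{le:walker}
The line field $\mathbb{R}k$ is parallel on $O_1\cup O_2$.
\end{lemma}

\begin{proof}
By \eqref{zeta} it suffices to show that $\zeta\equiv0$. Suppose this fails at $p\in O_j$. Let $\gamma$ be a geodesic from $p$ whose initial velocity is the unit vector in the direction of $\zeta$. While it stays in $O_j$, it lies in a leaf of $k^\perp$, and \eqref{zeta} gives
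\[
\zeta\equiv b\,\gamma',\qquad b'=b^2,\qquad b(0)>0 .
\]
Write $\nabla_{\gamma'}k=ak$. In type (I), the symmetry $T(\gamma',\ell,\ell)=T(\ell,\gamma',\ell)$ gives $2a=b$. In type (II), $T(\gamma',\ell,e)=T(\ell,\gamma',e)$ gives $a=b(1+\langle e,\gamma'\rangle^2)$. In both cases $k=\varphi k_0$, where $k_0$ is parallel along $\gamma$, $\varphi>0$ and $\varphi'/\varphi\geq b/2$.

If $\gamma$ stayed in $O_j$ up to time $1/b(0)$, then $A^j=\pm\varphi^2k_0\otimes k_0$ would be unbounded on a compact geodesic segment. So $\gamma$ first leaves $O_j$ at a point $y=\gamma(s_1)$ with $s_1<1/b(0)$. At $y$ the operator $A$ is nilpotent, $A^j\neq0$ and $b(s_1)>0$.

Let $j=2$. By Remark~\ref{re:closure}, $y$ is not in the closure of $\{d\tau\neq0\}$. So $y\in O$, and hence $y\in O_2$, a contradiction. This proves the lemma on $O_2$.

Let $j=1$. If $\langle\xi,\xi\rangle=0$ near $p$, then $\xi$ spans $\mathbb{R}k$ on a dense set. Since $\nabla\xi=A$ takes values in $\mathbb{R}k$, this gives $\zeta\equiv0$. So $\langle\xi,\xi\rangle$ is a non zero constant along $\gamma$ up to $y$, and $y\in O$ by Remark~\ref{re:closure}. As $y\notin O_1$, it is a limit of points of $O_2$.

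On $O_2$ the distribution $k^\perp$ is parallel and $\Hes_f$ vanishes on $k^\perp\times k^\perp$. Hence $\langle(\nabla^2A)X,X\rangle=0$ there for all $X\perp k$. Any limit of the lines $\mathbb{R}k$ at $y$ is the null line in $\ker A_y$, so the same identity holds at $y$. But along $\gamma$, with $\ell_0$ parallel and $\langle\ell_0,k_0\rangle=1$, we have
\[
\langle(\nabla^2_{\ell_0,\ell_0}A)\gamma',\gamma'\rangle=2\varepsilon\langle\nabla_{\ell_0}k,\gamma'\rangle^2=2\varepsilon\varphi^2b^2 .
\]
This does not tend to zero at $y$, a contradiction.
\end{proof}

We now obtain the normal forms near a point of $O_1\cup O_2$ where $\xi\neq0$. Such points are dense in $O_1\cup O_2$.

If $\xi$ is null, it spans the parallel line field, so $\Hes_f=\mu\,df^2$ for a function $\mu$. From $R(X,Y)\xi=0$ we get $\mu=\mu(f)$. A non constant solution $u(f)$ of $u''+\mu u'=0$ has $\Hes_u=0$, and (a) follows.

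If $\xi$ is spacelike, then $f=at$, $\kappa=0$, $B=\Id+tS$ with $S^3=0$, and $h=-a$. Equations \eqref{Rict1} and \eqref{Rict2} become
\begin{equation}\label{b}
\Ro_0(\Id-tS+t^2S^2)=-aS-S^2 ,
\end{equation}
which is (b). The proof of Theorem~\ref{main} is complete.

\section{Converse statements and examples}\label{se:5}

All the models in Theorem~\ref{main} have harmonic Weyl tensor. This is well known for warped products of an interval and an Einstein manifold, and it is clear in (ii). In (a), $\rho$ is Codazzi and \eqref{soliton} holds with $\lambda=0$. This family contains the plane waves of \cite{BGG}, which are complete. In (b), equation \eqref{b} is the tangential part of \eqref{soliton}. Since $S$ is Codazzi and $L'=-L^2$, we also have $R(X,Y)\partial_t=0$ for all $X,Y$. This gives the remaining components of \eqref{soliton} and shows that $A$ is Codazzi.

Completeness cannot be dropped in (i). This is shown by Kim's steady soliton $dt^2+t^{2/3}ds^2+t^{4/3}(dx^2+dy^2)$ from \cite{K1}, after changing the sign of $ds^2$. The next example concerns (ii).

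\subsection{Incomplete non rigid solitons with harmonic curvature}
Let $(F,g_F)$ be a Riemannian Einstein manifold with $\rho_F=\lambda g_F$, $\lambda\neq0$. Let $\phi\neq0$ be a local solution of $\Delta\phi+\lambda\phi=0$ on $F$. For $w>0$ consider
\[
g=g_F+\eta+2\phi\,w\,du^2,\qquad \eta=(dw+v\,du)^2-2w\,du\,dv+w^2du^2,\qquad f=\tfrac\lambda2w^2 .
\]
The metric $\eta$ is the pull-back of the Minkowski metric of $\mathbb{R}^3$ by the map $vK(u)+wK'(u)$, where $K(u)=(1,\cos u,\sin u)$. The tensor $S=w\,du^2$ is the covariant derivative of the vector field $-\int K\,du$. It is symmetric, so it is a Hessian for the flat metric $\eta$, and hence a nilpotent Codazzi tensor.

The leaves $F\times\{\text{point}\}$ are totally geodesic. The complementary leaves are flat, with shape operators proportional to $S$. By the equations of Gauss, Codazzi and Ricci, the only curvature components, apart from those of $F$, are determined by
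\[
\langle R(X,Z)Z',X'\rangle=-\Hes_\phi(X,X')\,S(Z,Z'),
\]
where $X,X'$ are tangent to $F$ and $Z,Z'$ are orthogonal to it. Hence $\rho=\lambda g_F+\lambda\phi S$. On the other hand, $\xi=\lambda(v\partial_v+w\partial_w)$ and $\Hes_f=\frac12\mathcal{L}_\xi g=\lambda\eta+\lambda\phi S$. So \eqref{soliton} holds. As $S(\xi,\cdot)=0$, we have $R(X,Y)\xi=0$ for all $X,Y$, and the curvature is harmonic. The Ricci operator is not diagonalizable where $\phi\neq0$, so the soliton is not locally rigid. Such examples exist for all $n\geq5$ and both signs of $\lambda$.

\subsection{A complete steady soliton with $\Ric^2\neq0$}
On $\mathbb{R}^5$ let $f=x$ and
\[
g=2\,du\,dv+2W\,du\,dy+H\,du^2+dx^2+dy^2+dz^2,
\]
where
\[
W=x+\tfrac12z^2,\qquad H=\tfrac14(x^2+xz^2+z^2)+\tfrac5{48}z^4 .
\]
Let $i,j$ run over $x,y,z$, and let $\omega=dW\wedge dy$. The field $\partial_v$ is parallel. Apart from the symbols $\Gamma^v$, the non zero Christoffel symbols are $\Gamma^i_{uj}=\frac12\omega_{ji}$ and $\Gamma^i_{uu}=-\frac12\partial_iH$. It follows that
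\[
\rho_{uj}=\tfrac12\sum_i\partial_i\omega_{ji},\qquad \rho_{uu}=-\tfrac12\sum_i\partial_i^2H+\tfrac14\sum_{i,j}\omega_{ij}^2 ,
\]
and so
\[
\Hes_f=-\rho=du\,dy+\tfrac14W\,du^2 .
\]
The only components of the Codazzi equation which are not trivially satisfied are $\frac14\partial_jW-\frac12\Gamma^y_{uj}=0$, and these hold. Thus $(\mathbb{R}^5,g,f)$ is a steady soliton with harmonic curvature, spacelike gradient and $\Ric^2\neq0$.

Along a geodesic, the quantities $a=\dot u$, $b=\dot y+aW$ and $\dot x^2+\dot y^2+\dot z^2-a^2H$ are constant. We have $\dot y^2\geq\frac12a^2W^2-b^2$ and
\[
\tfrac12W^2-H=\tfrac14x^2+\tfrac14xz^2+\tfrac1{48}z^4-\tfrac14z^2\geq-\tfrac12x^2-\tfrac14z^2 .
\]
Hence $\dot x^2+\dot z^2\leq C(1+x^2+z^2)$, so $x$ and $z$ remain bounded on bounded intervals. The coordinates $y$ and $v$ are then obtained by quadratures, and $g$ is geodesically complete.

\begin{remark}\rm
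Dimension five is the lowest possible for such an example. If $n=4$ and $A^2\neq0$, then $\xi$ is spacelike by Lemma~\ref{le:walker}, and we may take a frame $\{k,\ell,e,\xi\}$ with $\ell\perp\xi$. Since $R(X,Y)\xi=0$, we get
\[
\rho(\ell,e)=\langle R(k,\ell)e,\ell\rangle=-\tfrac12\langle\Ro(A)\ell,\ell\rangle=0 ,
\]
whereas $\rho(\ell,e)=-\langle A\ell,e\rangle=-1$.
\end{remark}

\end{document}
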